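\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{thm}{}{}{\itshape}{}{\bfseries}{}{.5em}{}
\theoremstyle{thm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheoremstyle{rem}{}{}{}{}{\bfseries}{}{.5em}{}
\theoremstyle{rem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark}{Remark.}
\newtheorem*{notations}{Standing notations.}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}

\title{Hilbert's Theorem 90 and Retract Rationality \\ for Semi-direct Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{Mathematics Subject Classification $(2020)$}:
Primary 14E08, 13A50, Secondary 12F20, 20J06.}
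\footnotetext{\textit{Keywords}: Noether's problem, retract rationality,
lifting property, Hilbert's Theorem 90, Bogomolov multiplier.}}

\begin{abstract}
\noindent Let $G=N\rtimes G_0$ be a finite group with $N$ abelian of
exponent $e$, and let $k$ be an infinite field containing $\zeta_e$. Kang
proved that retract rationality passes from $k(G_0)$ to $k(G)$ under a
condition on the action of $G_0$ on each Sylow subgroup $N_p$ of $N$. We
give a short proof which starts from the definition of retract rationality.
It rests on Hilbert's Theorem 90, the transfer, and the fact that
$\Z[\zeta_{p^n}]$ is a Dedekind domain; flabby resolutions and algebraic
tori are not used. The proof requires only that a $p$-Sylow subgroup of
$G_0$ act on $N_p$ through a cyclic group, for each $p$. We also give short
proofs of Kang's formulas for the Bogomolov multipliers of direct products
and coprime semi-direct products.
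\end{abstract}

\section{Introduction}

Let $k$ be a field and $G$ be a finite group. Let $G$ permute independent
variables $x_g$ ($g\in G$) by $h\cdot x_g=x_{hg}$, and put
$k(G)=k(x_g:g\in G)^G$. The question whether $k(G)$ is purely
transcendental over $k$ is known as Noether's problem; see \cite{Sw}. We
are concerned with the following weaker property, introduced by Saltman.

\begin{defn}[{\cite[Definition 3.1]{Sa2}}] \label{d1.1}
A field extension $F$ of an infinite field $k$ is retract $k$-rational if
$F$ is the quotient field of a finitely generated $k$-domain $A$ whose
identity map factors into $k$-algebra morphisms
\[
A\xrightarrow{\ \varphi\ }k[T_1,\ldots,T_n][1/f]\xrightarrow{\ \psi\ }A,
\]
where the $T_i$ are variables and $f$ is a non-zero polynomial.
\end{defn}

Suppose that $G=N\rtimes G_0$ with $N$ abelian. For a prime number $p$, let
$N_p$ be the $p$-Sylow subgroup of $N$, and let $H_p$ be the kernel of the
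action of $G_0$ on $N_p$. Assuming that $k(N)$ and $k(G_0)$ are retract
$k$-rational, Saltman \cite[Theorem 3.5]{Sa1} obtained the same property
for $k(G)$ when $|N|$ and $|G_0|$ are coprime. Jambor \cite{Ja} relaxed
coprimality to the condition that $p\nmid[G_0:H_p]$ for all $p\mid |N|$. In
the presence of roots of unity, Kang went further.

\begin{theorem}[{Kang \cite[Theorem 1.9]{Ka2}}] \label{t1.2}
Let $G=N\rtimes G_0$ with $N$ abelian of exponent $e$, and let $k$ be an
infinite field containing $\zeta_e$. Suppose that every prime $p\mid |N|$
satisfies one of two conditions: $p\nmid [G_0:H_p]$, or every Sylow
subgroup of $G_0/H_p$ is cyclic. If $k(G_0)$ is retract $k$-rational, then
so is $k(G)$.
\end{theorem}

The purpose of this paper is to give a simple proof of Theorem \ref{t1.2}.
Either of its two conditions forces the $p$-Sylow subgroups of $G_0/H_p$ to
be cyclic (possibly trivial), and we use nothing more. Thus Theorem
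\ref{t1.2} is contained in the following statement.

\begin{theorem} \label{t1.3}
Let $G=N\rtimes G_0$ with $N$ abelian of exponent $e$, and let $k$ be an
infinite field containing $\zeta_e$. Suppose that, for every prime
$p\mid |N|$, the $p$-Sylow subgroups of $G_0/H_p$ are cyclic. If $k(G_0)$
is retract $k$-rational, then so is $k(G)$.
\end{theorem}

The proof in \cite{Ka2} applies the no-name lemma repeatedly, in order to
reach a torus over $k(G_0)$ whose character lattice is a direct sum of
$G_0/H_p$-lattices. The flabby classes of the summands are then shown to be
invertible, by theorems of Swan and Rim in one case and of Endo and Miyata
\cite{EM} in the other. It ends with Saltman's criterion for tori
\cite[Theorem 3.14]{Sa2}, the stable invariance of retract rationality, and
the transitivity theorem \cite[Theorem 4.2]{Ka1}.

We invoke none of these results. Let $M$ be the lattice of $N$-invariant
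monomials in a basis of eigenvectors of the regular representation. Two
observations account for the simplification. First, it suffices to lift one
equivariant homomorphism $M\to L^\times$ to the units of a local ring with
residue field $L=k(x_g:g\in G)^N$. This replaces both the criterion for
tori and the transitivity theorem. Second, the obstruction to such a
lifting lies in a group which depends only on the finite module
$\Hom(N,k^\times)$. For a finite module, the passage to a cyclic $p$-group
is formal, so no further change of variables and no distinction of cases is
needed. For a cyclic $p$-group we construct the lifting by hand.

Several ideas are borrowed. The lifting criterion (Lemma \ref{l2.1}) is
Saltman's \cite[Section 3]{Sa2}. Lifting problems for tori were studied,
through flabby resolutions, by Colliot-Th\'el\`ene and Sansuc
\cite[Sections 7 and 8]{CTS}. Lemma \ref{l2.3} is a lifting form of the
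Endo--Miyata theorem, and the sublattice used in its induction comes from
the proof of that theorem (see \cite[Theorem 1.5]{EM},
\cite[Section 4]{BK}). The lattice $M$ goes back to Fischer's theorem and
appears in \cite[Theorem 3.1]{Sa3} and \cite[Section 4]{Ka2}. Scavia
\cite{Sc} showed, again with flabby classes, that retract rationality of a
torus can be tested one Sylow subgroup at a time; the hypothesis of Theorem
\ref{t1.3} is the one his results suggest. All the lemmas we need are
proved below.

\medskip
The paper \cite{Ka2} also contains two formulas, independent of Theorem
\ref{t1.2}, for the Bogomolov multiplier $B_0(G)$. This is the group of
classes in $H^2(G,\Q/\Z)$ which vanish on all bicyclic subgroups of $G$,
i.e.\ on all abelian subgroups with at most two generators.

\begin{theorem}[{Kang \cite[Theorems 1.4 and 1.5]{Ka2}}] \label{t1.4}
Restriction induces isomorphisms

{\rm (1)} $B_0(G_1\times G_2)\simeq B_0(G_1)\times B_0(G_2)$ for all finite
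groups $G_1$, $G_2$;

{\rm (2)} $B_0(N\rtimes G_0)\simeq B_0(N)^{G_0}\times B_0(G_0)$ for finite
groups $N$, $G_0$ of coprime orders.
\end{theorem}

Section 2 consists of three lifting lemmas, from which Theorem \ref{t1.3}
is deduced in Section 3. A short proof of Theorem \ref{t1.4} is given in
Section 4.

\begin{notations}
The symbol $\zeta_n$ stands for a primitive $n$-th root of unity; thus
$\zeta_n\in k$ implies $\operatorname{char}k\nmid n$. Let $\Gamma$ be a
finite group. A $\Gamma$-morphism is a $\Z[\Gamma]$-linear map, and
$\Hom_\Gamma$, $\Ext_\Gamma$ are taken over $\Z[\Gamma]$. A
$\Gamma$-lattice is a $\Z[\Gamma]$-module which is free of finite rank over
$\Z$. Algebras over $k$ are commutative, and $S^\times$ is the group of
units of a ring $S$.
\end{notations}

\section{The lifting method}

We will use the following remark twice.
\begin{quote}
$(*)$ Let $A\to R$ be a morphism from a domain to a local ring
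$(R,\mathfrak m)$ such that $A\to R/\mathfrak m$ is injective. Then
non-zero elements go to units, so the morphism extends uniquely to the
quotient field of $A$.
\end{quote}

\begin{lemma}[Saltman] \label{l2.1}
Let $F$ be a finitely generated extension of an infinite field $k$.

{\rm (1)} If $F$ is retract $k$-rational and $(R,\mathfrak m)$ is a local
$k$-algebra, then every $k$-embedding $\iota:F\to R/\mathfrak m$ lifts to a
$k$-algebra morphism $F\to R$.

{\rm (2)} If every $k$-algebra surjection from a local $k$-algebra onto $F$
has a $k$-algebra section, then $F$ is retract $k$-rational.
\end{lemma}

\begin{proof}
Write $k[T]$ for $k[T_1,\ldots,T_n]$.

(1) Take $A$, $f$, $\varphi$, $\psi$ as in Definition \ref{d1.1}. Send each
$T_i$ to a preimage of $\iota\psi(T_i)$ in $R$. Since $\iota\psi(f)\ne0$,
this defines a lifting $\theta:k[T][1/f]\to R$ of $\iota\psi$. Then
$\theta\varphi$ lifts $\iota|_A$, and it extends to $F$ by $(*)$.

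(2) Write $F$ as the quotient field of $A_0=k[T]/\mathfrak p$, and let
$\varphi$ be a section of the natural map $\psi:k[T]_{\mathfrak p}\to F$.
Choose $f\notin\mathfrak p$ with $\varphi(A_0)\subset k[T][1/f]$. Put
$a=\psi(f)\in A_0$ and write $\varphi(a)=g/f^r$ with $g\in k[T]$. Then
$\psi(g)=a^{r+1}\neq 0$. Hence $\varphi$ and $\psi$ restrict to morphisms
$A_0[1/a]\to k[T][1/(fg)]\to A_0[1/a]$ whose composite is the identity.
\end{proof}

\begin{defn} \label{d2.2}
Let $\Gamma$ be a finite group. A $\Gamma$-morphism $\pi:U\to V$ is called
admissible if $\pi(U^H)=V^H$ and $H^1(H,V)=0$ for every subgroup $H$ of
$\Gamma$.
\end{defn}

An admissible morphism is surjective, and it remains admissible for every
subgroup of $\Gamma$. If $H\lhd\Gamma$, then $U^H\to V^H$ is admissible for
$\Gamma/H$, because inflation is injective on $H^1$.

\begin{lemma} \label{l2.3}
Let $C$ be a cyclic $p$-group, $\pi:U\to V$ be an admissible $C$-morphism,
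and $M$ be a $C$-lattice. Then every $C$-morphism $\alpha:M\to V$ lifts to
a $C$-morphism $M\to U$.
\end{lemma}

\begin{proof}
We use induction on $|C|=p^n$. The case $n=0$ is clear, since $M$ is free
over $\Z$. For $n\ge1$, let $Z=\langle z\rangle$ be the subgroup of order
$p$, and put
\[
\nu=1+z+\cdots+z^{p-1},\qquad M'=\{m\in M:\nu m=0\}.
\]
Note that $M/M'\simeq\nu M$ is a $C/Z$-lattice. It suffices to find a
$C$-morphism $\beta:M\to U$ with $\pi\beta=\alpha$ on $M'$. Indeed,
$\alpha-\pi\beta$ is then a $C/Z$-morphism $M/M'\to V^Z$; it lifts to $U^Z$
by induction, and we add $\beta$ to this lifting.

The module $M'$ is finitely generated and torsion-free over the Dedekind
domain $\Lambda=\Z[C]/(\nu)\simeq\Z[\zeta_{p^n}]$, hence projective. So
there are finitely many $m_i\in M'$ and $\Lambda$-linear maps
$\phi_i:M'\to\Lambda$ with $m=\sum_i\phi_i(m)m_i$ for all $m\in M'$. Since
$\nu\alpha(m_i)=0$, $H^1(Z,V)=0$ and $\pi$ is surjective, we can write
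\[
\alpha(m_i)=(z-1)\pi(u_i),\qquad u_i\in U.
\]
As $(z-1)\nu=0$, the product $(z-1)\phi_i$ is a well-defined $C$-morphism
$M'\to\Z[C]$. It therefore has the form
$m\mapsto\sum_{c\in C}\lambda_i(c^{-1}m)c$, where $\lambda_i:M'\to\Z$ is
its coefficient at $1\in C$. Extend $\lambda_i$ to an additive map
$M\to\Z$, which is possible because $M/M'$ is free over $\Z$. Define a
$C$-morphism $\beta:M\to U$ by
\[
\beta(m)=\sum_i\sum_{c\in C}\lambda_i(c^{-1}m)\,cu_i .
\]
For $m\in M'$ we get
$\pi\beta(m)=\sum_i(z-1)\phi_i(m)\pi(u_i)=\sum_i\phi_i(m)\alpha(m_i)=\alpha(m)$.
\end{proof}

\begin{lemma} \label{l2.4}
Let $\Gamma$ be a finite group and $\pi:U\to V$ be an admissible
$\Gamma$-morphism. Let $0\to M\to P\to D\to0$ be an exact sequence of
$\Z[\Gamma]$-modules, with $P$ free of finite rank and $D$ finite. Suppose
that, for each prime $p$, a $p$-Sylow subgroup of $\Gamma$ acts on the
$p$-primary part of $D$ through a cyclic quotient. Then every
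$\Gamma$-morphism $M\to V$ lifts to a $\Gamma$-morphism $M\to U$.
\end{lemma}

\begin{proof}
Step 1. Compare the exact sequence
\[
\Hom_\Gamma(P,V)\to\Hom_\Gamma(M,V)\to\Ext^1_\Gamma(D,V)\to0
\]
with the same sequence for $U$. Every $\Gamma$-morphism $P\to V$ lifts to
$U$, so the conclusion of the lemma is equivalent to the surjectivity of
\begin{equation} \label{eq1}
\pi_*:\Ext^1_\Gamma(D,U)\to\Ext^1_\Gamma(D,V).
\end{equation}
This condition no longer involves $M$ or $P$. By Lemma \ref{l2.3}, it holds
for every finite module over a cyclic $p$-group. We reduce to that case.

\medskip
Step 2. Since \eqref{eq1} is additive in $D$, we may assume that $D$ is a
$p$-group. Let $\Gamma_p$ be a $p$-Sylow subgroup of $\Gamma$. The transfer
$\cores:\Ext^1_{\Gamma_p}(D,V)\to\Ext^1_\Gamma(D,V)$ is surjective, because
$\cores\circ\res$ is multiplication by $[\Gamma:\Gamma_p]$, which is
invertible on $D$. The transfer commutes with $\pi_*$. Hence we may assume
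that $\Gamma=\Gamma_p$.

\medskip
Step 3. Let $H$ be the kernel of the action of $\Gamma$ on $D$; now
$\Gamma/H$ is a cyclic $p$-group. Let $0\to V\to W\to D\to 0$ be any
extension of $\Z[\Gamma]$-modules. Since $H^1(H,V)=0$, the sequence
$0\to V^H\to W^H\to D\to0$ is exact, and $W$ is its push-out along
$V^H\subset V$. By the cyclic case, $W^H$ is the push-out of an extension
of $D$ by $U^H$. The map $U^H\to V$ factors through $\pi$, so the class of
$W$ lies in the image of \eqref{eq1}.
\end{proof}

\section{Proof of Theorem \ref{t1.3}}

Put $E=k(x_g:g\in G)$, $L=E^N$ and $F=L^{G_0}=k(G)$. Let $(R,\mathfrak m)$
be a local $k$-algebra with $R/\mathfrak m=F$. By Lemma \ref{l2.1} (2), it
is enough to construct a section $F\to R$.

\bigskip
Step 1. We describe $L$ by monomials. Let $N^*=\Hom(N,k^\times)$, with
$G_0$ acting by $(h\chi)(\sigma)=\chi(h^{-1}\sigma h)$. Since
$\zeta_e\in k$, the elements
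\[
w_\chi=\sum_{\tau\in N}\chi(\tau)^{-1}x_\tau\qquad(\chi\in N^*)
\]
form a basis of $\bigoplus_{\tau\in N}kx_\tau$. Hence the elements
$hw_\chi$ ($h\in G_0$, $\chi\in N^*$) form a basis of
$\bigoplus_{g\in G}kx_g$; they are algebraically independent and generate
$E$. The subgroup $P\subset E^\times$ of monomials in them is thus a free
$\Z[G_0]$-module on the $w_\chi$.

Let $\Phi:P\to N^*$ be the surjective $G_0$-morphism with
$\Phi(w_\chi)=\chi$, and let $M$ be its kernel. For $\sigma\in N$ we have
$\sigma(hw_\chi)=\chi(h^{-1}\sigma h)\,hw_\chi$, so $N$ acts on each
monomial $v\in P$ by the character $\Phi(v)$. The ring of $N$-invariants of
the Laurent polynomial ring $k[P]$ is therefore the group algebra $k[M]$,
and $L$ is the quotient field of $k[M]$.

\bigskip
Step 2. We construct a local ring with residue field $L$ on which $G_0$
acts. Let $K=k(hw_1:h\in G_0)\subset L$, where $1$ is the trivial
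character, and put $F_0=K^{G_0}\subset F$. The group $G_0$ acts faithfully
on $K$. By Galois theory $KF=L$ and $[K:F_0]=|G_0|=[L:F]$, so that
$L=K\otimes_{F_0}F$.

The field $F_0\simeq k(G_0)$ is retract $k$-rational. By Lemma \ref{l2.1}
(1), the inclusion $F_0\subset F$ lifts to a morphism $F_0\to R$. Define
\[
S=K\otimes_{F_0}R,
\]
with $G_0$ acting on the first factor. The ring $S$ is finite over $R$ and
$S/\mathfrak mS=L$ is a field. Hence $S$ is local with residue field $L$.

For any subgroup $H$ of $G_0$, the ring $S^H=K^H\otimes_{F_0}R$ maps onto
$L^H=K^H\otimes_{F_0}F$, and any preimage of a non-zero element is a unit
of $S$. Moreover $H^1(H,L^\times)=0$ by Hilbert's Theorem 90. Thus the
$G_0$-morphism $S^\times\to L^\times$ is admissible.

\bigskip
Step 3. The group $H_p$ acts trivially on the $p$-primary part of $N^*$.
By hypothesis, Lemma \ref{l2.4} therefore applies to
$0\to M\to P\to N^*\to0$, and the inclusion $M\subset L^\times$ lifts to a
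$G_0$-morphism $M\to S^\times$. Extending it linearly, we obtain an
equivariant $k$-algebra morphism $k[M]\to S$ which lifts $k[M]\subset L$.
By $(*)$ it extends to an equivariant section $L\to S$ of $S\to L$. Taking
$G_0$-invariants gives the required section
\[
F=L^{G_0}\longrightarrow S^{G_0}=R .
\]
This proves Theorem \ref{t1.3}, and with it Theorem \ref{t1.2}. \qed

\section{Proof of Theorem \ref{t1.4}}

A homomorphic image of a bicyclic group is bicyclic. Hence every
homomorphism $G'\to G$ of finite groups pulls $B_0(G)$ back into $B_0(G')$.

\bigskip
(1) Let $\mathrm{pr}_i:G_1\times G_2\to G_i$ be the projections. The map
$(\alpha_1,\alpha_2)\mapsto\mathrm{pr}_1^*\alpha_1+\mathrm{pr}_2^*\alpha_2$
is a right inverse of the restriction map, which is therefore surjective.

A class in the kernel is represented by a central extension of
$G_1\times G_2$ by $\Q/\Z$ which has splittings $s_1$ over $G_1$ and $s_2$
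over $G_2$. For $g_1\in G_1$ and $g_2\in G_2$, the extension also splits
over the bicyclic group $\langle g_1,g_2\rangle$, so the preimage of this
group is abelian. Thus $s_1(g_1)$ commutes with $s_2(g_2)$, and
$(g_1,g_2)\mapsto s_1(g_1)s_2(g_2)$ splits the whole extension.

\bigskip
(2) Put $G=N\rtimes G_0$, $n=|N|$ and $m=|G_0|$. Restriction to $N$ lands
in the $G_0$-invariants, since inner automorphisms act trivially on
cohomology. By the transfer, a class which vanishes on $N$ and on $G_0$ is
killed by $m$ and by $n$, so it is zero.

The groups $B_0(N)^{G_0}$ and $B_0(G_0)$ are killed by the coprime integers
$n$ and $m$, so it remains to see that $B_0(G)$ maps onto each of them. For
$B_0(G_0)$, pull back along $G\to G_0$. For $\alpha\in B_0(N)^{G_0}$, write
$\alpha=m\alpha'$ with $\alpha'\in B_0(N)^{G_0}$, and put
$\gamma=\cores_N^G\alpha'$. Then $n\gamma=0$ and
$\gamma|_N=\sum_{h\in G_0}h\alpha'=\alpha$. If $A\subset G$ is bicyclic,
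then so is $A\cap N$, whence $\gamma|_{A\cap N}=0$. Thus $\gamma|_A$ is
killed by $[A:A\cap N]$, a divisor of $m$, as well as by $n$. Hence
$\gamma\in B_0(G)$. \qed

\begin{remark}
The proof of (1) in \cite{Ka2} uses the non-abelian exterior square and
Miller's theorem. The link between $B_0(G)$ and central extensions in which
commuting elements have commuting lifts is developed by Moravec \cite{Mo}.
The proof of (2) is a shortened form of Kang's transfer argument.
\end{remark}

\end{document}
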